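\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rec}{\mathrm{rec}\,}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\wk}{\Rightarrow}
\newcommand{\ret}{\mathrel{\triangleright}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Distr}{\mathit{Distr}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Q}{\mathrel{\mathcal{Q}}}
\newcommand{\AX}{\mathit{AX}}

\title{A Complete Axiomatisation of Distribution-Based\\
Branching Bisimilarity for Finite-State Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

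\begin{abstract}
\noindent
Rooted distribution-based branching bisimilarity was recently axiomatised for
recursion-free processes with non-deterministic and probabilistic choice. This
paper gives a sound and complete axiomatisation for all finite-state processes,
with unrestricted recursion and infinitary weak transitions. Its recursion-free
part consists of finitely many equation schemes and one conditional axiom. The
condition cannot be avoided: no set of equations of bounded size is complete.
The proofs rest on the fact that the distributions over a finite automaton form
a simplex modulo bisimilarity. This simplex can be computed in polynomial time.
\end{abstract}

\section{Introduction}

In~\cite{GGV26}, Rob van Glabbeek, Jan Friso Groote and Erik de Vink axiomatise
a distribution-based version of rooted branching bisimilarity~\cite{GW96} for
processes with non-deterministic and probabilistic choice. Their language has
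no recursion, and their completeness proof, an induction on the size of terms,
depends on this. Their two axioms for silent steps refer to an auxiliary
relation with a proof system of its own; alternatively, they can be written as
infinite families of equations of unbounded size. Recursion and a minimisation
algorithm are left as problems for further work.

In this paper we add recursion, without any guardedness restriction, and prove
the following.
\begin{enumerate}
\item The finitely many axiom schemes of Table~\ref{tab} are sound and complete
  for all expressions, open or closed (Theorem~\ref{thm-main}). No auxiliary
  proof system is needed, and the recursion-free part has a single conditional
  axiom.
\item Over an infinite set of actions, no set of equations of bounded size is
  complete for the recursion-free part (Theorem~\ref{thm-nonfinite}).
\item On finite probabilistic automata the equivalence can be decided, and the
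  quotient computed, in polynomial time (Theorem~\ref{thm-poly}).
\end{enumerate}

A typical pair of processes that we wish to identify is
\[
 \mathbf{L_1}=\rec X.\tau.\bigl(\partial(X)\oplus_{1/3}(P\oplus_{1/2}Q)\bigr)
 \qquad\text{and}\qquad
 \mathbf{L_2}=\tau.(P\oplus_{1/2}Q),
\]
with $P$ and $Q$ closed. The first repeats an internal experiment until it
selects $P$ or~$Q$. This happens with probability one, but not within any fixed
number of steps. We therefore close weak transitions under limits, as
in~\cite{DGHM09,FG19}. This is our only change to the definition of
bisimilarity in~\cite{GGV26}. It has no effect on processes without
$\tau$-cycles, so Theorem~\ref{thm-main} extends the completeness theorem of
that paper.

Induction on terms is replaced by geometry. On a finite automaton, bisimilarity
turns out to be the kernel of a linear map onto a simplex, whose vertices are
the states of a quotient automaton. Every guarded expression is proved equal to
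a term built from a solution of this quotient. Unguarded recursion is removed
beforehand by five loop axioms.

\paragraph{Related work}
Axiomatisations of recursion go back to Milner~\cite{Mil84,Mil89}, whose method
of solving systems of equations we use. Van Glabbeek~\cite{Gla93} treats
branching bisimilarity without probabilities. Our axioms R1--R4 are his or
Milner's, and R5 generalises one of his. Proving completeness through a
solution of the quotient is an idea of Liu and Yu~\cite{LY20}.

For state-based probabilistic \emph{weak} bisimilarity, Deng and
Palamidessi~\cite{DP07} handle guarded recursion, and Fischer and Van
Glabbeek~\cite{FG19} handle arbitrary recursion with infinitary weak
transitions. We take our syntax and the probabilistic notion of guardedness
from~\cite{FG19}. Zhang, Long and Xu~\cite{ZLX19} axiomatise and decide a
state-based equivalence for finite-state randomised CCS. Li et al.~\cite{Li26}
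prove a congruence theorem, covering recursion, for a finer, state-based
branching bisimilarity. These equivalences all differ from the one studied here.

The cancellation law for probabilistic choice was proved for recursion-free
processes in~\cite{GGV23}, by a compactness argument that we adapt.
Theorem~\ref{thm-simplex} extends that law to all finite automata. Polynomial
algorithms are known for state-based weak and branching
bisimilarity~\cite{HT12,TH15}, and our description of weak transitions by flows
comes from there. The algorithms of~\cite{EHKTZ13,SS14} for distribution-based
weak bisimilarity take exponential time.

\medskip\noindent
Section~\ref{sec-prelim} fixes notation for automata, and
Section~\ref{sec-proc} introduces the language. Section~\ref{sec-bisim}
develops the theory of branching bisimilarity. Section~\ref{sec-ax} contains
the axiomatisation and the main result. Sections~\ref{sec-nonfinite}
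and~\ref{sec-poly} prove the other two results, and Section~\ref{sec-concl}
concludes. Three technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec-prelim}

We regard the set $\Distr(S)$ of finitely supported distributions over $S$ as a
subset of $\mathbb{R}^S$. We write $\spt(\mu)$ for the support of $\mu$ and
$\delta(s)$ for a Dirac distribution. Maps on states, substitutions included,
are extended linearly. Terms of weight zero are omitted from convex
combinations. A relation between distributions is \emph{convex} or
\emph{closed} if it is so as a set of pairs.

An \emph{automaton} is a set $S$ of states with transitions $s\ar{\ell}\eta$,
where $\eta\in\Distr(S)$ and $\ell$ is a label, possibly the silent
action~$\tau$. The \emph{derivatives} of $s$ are the states reachable from it,
including~$s$. Each state is assumed to have finitely many transitions and
derivatives. A \emph{subautomaton} is a set of states closed under derivatives.

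We write $\mu\ar{\ell}\nu$ if $\nu=\sum_{s\in\spt(\mu)}\mu(s)\nu_s$, with each
$\nu_s$ a convex combination of targets of $\ell$-transitions of~$s$. The
\emph{partial step} $\mu\ar{(\ell)}\nu$ is defined likewise, except that for
$\ell=\tau$ also $\delta(s)$ counts as a target. These are the relations
of~\cite{GGV26}. The \emph{weak transition} $\mu\wk\nu$ holds if $\nu$ is a
limit of distributions reachable from $\mu$ by finitely many partial
$\tau$-steps. We write $\wk_I$ if only transitions from a set $I$ may be used.
For a transition $t=(s\ar{\tau}\eta)$, put $v_t=\eta-\delta(s)$.

The following facts are essentially known~\cite{BK08,DGHM09,HT12}. The appendix
has a proof.

\begin{lemma}\label{lem-flow}
Let $I$ be a set of $\tau$-transitions of a finite automaton.
\begin{enumerate}
\item[(a)] $\mu\wk_I\nu$ iff $\nu-\mu=\sum_{t\in I}x_tv_t$ for some
  $x_t\ge0$. In the absence of $\tau$-cycles, finitely many partial steps
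  suffice.
\item[(b)] The relations $\ar{\ell}$, $\ar{(\ell)}$ and $\wk_I$ are convex and
  closed, and $\wk_I$ is transitive. If one of them relates $\sum_ip_i\mu_i$
  to~$\nu$, then $\nu=\sum_ip_i\nu_i$ where it relates each $\mu_i$ to~$\nu_i$.
\item[(c)] $\delta(s)\wk_I\nu$ for some $\nu$ with $\spt(\nu)\subseteq Z$ iff
  $s$ belongs to a \emph{ranked set} for~$Z$. This is a set $W$ of states, with
  ranks in~$\mathbb{N}$, in which each $w\notin Z$ has a transition in $I$ whose
  target is supported in $W$ and includes a state of lower rank than~$w$.
\end{enumerate}
\end{lemma}

\noindent
Draw an edge from $s$ to each state of $\spt(\eta)$ whenever $s\ar\tau\eta$ is
in~$I$. An \emph{$I$-sink} is a strongly connected component of this graph that
no edge leaves. Ranking by distance shows that every distribution has a
$\wk_I$-transition to one supported on sinks, and that
$\delta(s)\wk_I\delta(s')$ whenever $s,s'$ lie in the same sink. A \emph{trap}
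is a non-empty set $C$ of states, each of which has a $\tau$-transition with
target supported in~$C$.

\section{Recursive probabilistic processes}\label{sec-proc}

\begin{definition}[Syntax]
Non-deterministic and probabilistic expressions are given by
\[
 E::=\nil\mid X\mid\alpha.P\mid E+E\mid\rec X.E
 \qquad\qquad
 P::=\partial(E)\mid P\oplus_rP,
\]
where $X$ is a variable, $\alpha$ is an action, possibly $\tau$, and $0<r<1$.
Expressions are taken up to renaming of bound variables, and substitution
avoids capture.
\end{definition}

\begin{definition}[Operational semantics]
Put $\den{\partial(E)}=\delta(E)$ and
$\den{P\oplus_rQ}=r\den P+(1-r)\den Q$. Labels are actions or variables. The
transitions are as follows.
\begin{itemize}
\item $\alpha.P\ar\alpha\den P$ and $X\ar X\delta(\nil)$.
\item $E+F$ has the transitions of $E$ and those of $F$.
\item $\rec X.E\ar\ell\eta[\rec X.E/X]$ whenever $E\ar\ell\eta$ and
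  $\ell\ne X$.
\end{itemize}
An expression \emph{exposes} $X$ if it has an $X$-transition.
\end{definition}

\noindent
By structural induction, the transitions of $H[G/X]$ are of two kinds:
\begin{itemize}
\item \emph{own} transitions $H[G/X]\ar\ell\eta[G/X]$, where $H\ar\ell\eta$ and
  $\ell\neq X$;
\item if $H$ exposes $X$, the transitions of $G$, which we call
  \emph{inherited}.
\end{itemize}
Thus $A=\rec X.E$ has the same transitions as $E[A/X]$, and our semantics is the
usual one. Every derivative of $A$ other than $A$ is of the form $H[A/X]$ for a
derivative $H$ of~$E$. So the non-deterministic expressions form an automaton.
Note also that substitution for $X$ preserves $\wk$, as well as $\ar{(\ell)}$
for $\ell\ne X$.

\begin{definition}[Guardedness]
For a set $U$ of variables, $\mu\ret U$ means that $\mu\wk\nu$ for some $\nu$
all of whose states expose a variable in~$U$. We write $E\ret U$ and $P\ret U$
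for $\delta(E)\ret U$ and $\den P\ret U$, and $X$ for $\{X\}$. The variable $X$
is \emph{guarded in} $E$ if not $E\ret X$, and likewise for~$P$. An expression
is \emph{guarded} if $X$ is guarded in $E$ for each of its subexpressions
$\rec X.E$.
\end{definition}

\noindent
By Lemma~\ref{lem-flow}c, the relation $\ret$ is decidable and does not depend
on the values of the probabilities. In $\mathbf{L_1}$ the recursion is guarded.

\begin{lemma}\label{lem-guard}
\begin{enumerate}
\item[(a)] $\mu\ret U$ iff $E\ret U$ for all $E\in\spt(\mu)$. Also, $E\ret U$
  iff $E$ exposes a variable in $U$ or $E\ar\tau\eta$ for some $\eta\ret U$.
\item[(b)] If $H[G/X]\ret U$, then $H\ret U\cup\{X\}$, and moreover $G\ret U$ or
  $H\ret U$.
\item[(c)] If $\rec Y.E\ret U$ then $E\ret U\cup\{Y\}$. If
  $\rec Y.\tau.P\ret X$ then $P[\tau.\partial(X)/Y]\ret X$.
\item[(d)] If $H$ and $G$ are guarded, then so is $H[G/X]$.
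\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem-flow}b,c.

For (b), take a ranked set $W$ witnessing $H[G/X]\ret U$. Let $W'$ consist of
the derivatives $H'$ of $H$ with $H'[G/X]\in W$, ranked accordingly. If $H'$
does not expose~$X$, then $H'[G/X]$ has own transitions only. So $W'$ witnesses
$H\ret U\cup\{X\}$. If not $G\ret U$, then by (a) no inherited transition has a
label in~$U$ or is a $\tau$-transition into~$W$. Then $W'$ witnesses $H\ret U$.

The first claim of (c) is (b) applied to $E[\rec Y.E/Y]$. For the second, it
gives $P\ret\{X,Y\}$. If $H$ exposes $X$ or~$Y$, then
$H[\tau.\partial(X)/Y]\ret X$, and the claim follows.

For (d), apply (b) to subexpressions $\rec Z.H'[G/X]$. As $Z$ is not free
in~$G$, we cannot have $G\ret Z$.
\end{proof}

To study $A=\rec X.E$ we use the \emph{loop automaton} $\mathcal M$. It has a
state $\hat H$ for each derivative $H$ of~$E$. For $\ell\ne X$ it has an
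\emph{own} transition $\hat H\ar\ell\hat\eta$ if $H\ar\ell\eta$, and an
\emph{inherited} one if $H$ exposes $X$ and $E\ar\ell\eta$. The map
$\hat H\mapsto H[A/X]$ sends the transitions of $\hat H$ onto those of~$H[A/X]$.

\begin{lemma}\label{lem-trap}
\begin{enumerate}
\item[(a)] If $I$ contains an inherited transition that starts in an $I$-sink
  of $\mathcal M$, then $E\ret X$.
\item[(b)] There is no trap among the derivatives of a guarded expression.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $E\ar\tau\eta$ with $\hat\eta$ supported in the sink, and the sink
contains a state $\hat H$ such that $H$ exposes~$X$. Rank its states by their
distance to such states. All other states have own transitions only, so
$\eta\ret X$.

(b) We use structural induction. A trap that meets a subautomaton intersects it
in a trap, which settles all cases but $A=\rec X.E$. A trap among the
derivatives of $A$ has as its preimage a trap $C$ of~$\mathcal M$. Let $I$
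consist of the $\tau$-transitions from $C$ into~$C$, and take an $I$-sink
within~$C$. By (a) its transitions in $I$ are all own. So it yields a trap among
the derivatives of~$E$, contrary to the induction hypothesis.
\end{proof}

\section{Branching bisimilarity for finite-state processes}\label{sec-bisim}

\begin{definition}[Branching bisimilarity]
A relation $\mathcal R$ between distributions is a \emph{simulation} if
$\mu\R\nu$ implies the following.
\begin{itemize}
\item If $\mu=\sum_ip_i\mu_i$, then $\nu\wk\bar\nu=\sum_ip_i\nu_i$ with
  $\mu\R\bar\nu$ and $\mu_i\R\nu_i$ for all~$i$.
\item If $\mu\ar\ell\mu'$, then $\nu\wk\bar\nu\ar{(\ell)}\nu'$ with
  $\mu\R\bar\nu$ and $\mu'\R\nu'$.
\end{itemize}
\emph{Branching bisimilarity} $\approx$ is the largest symmetric simulation. It
applies to states $s$ and expressions $P$ through $\delta(s)$ and~$\den P$.
States $s,s'$ are \emph{rooted branching bisimilar}, written $s\simeq s'$, if
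each step $\delta(s)\ar\ell\mu$ has a counterpart
$\delta(s')\ar\ell\nu\approx\mu$, and vice versa.
\end{definition}

\noindent
Simulations restrict to subautomata, so we may always work in a finite one. By
Lemma~\ref{lem-flow}a, on closed recursion-free expressions $\approx$ and
$\simeq$ are the relations of~\cite{GGV26}. The next two lemmas are proved in
the appendix.

\begin{lemma}[Local test]\label{lem-local}
Let $\mathcal R$ be the convex hull of $\mathcal R_0$. Suppose that all
$(\mu,\nu)\in\mathcal R_0$ satisfy
\begin{enumerate}
\item[(L1)] $\nu\wk\sum_{s\in\spt(\mu)}\mu(s)\nu_s$ with $\delta(s)\R\nu_s$;
\item[(L2)] if $\mu=\delta(s)$ and $s\ar\ell\eta$, then
  $\nu\wk\bar\nu\ar{(\ell)}\nu'$ with $\mu\R\bar\nu$ and $\eta\R\nu'$.
\end{enumerate}
Then $\mathcal R$ is a simulation, and its second clause also holds for partial
steps $\mu\ar{(\ell)}\mu'$.
\end{lemma}

\begin{lemma}\label{lem-closed}
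On a finite automaton, let $\mathcal R$ be a closed convex simulation.
\begin{enumerate}
\item[(a)] If $\mu\R\nu$ and $\mu\wk\mu'$, then $\nu\wk\nu'$ with $\mu'\R\nu'$.
\item[(b)] For every simulation $\mathcal R'$, the composition
  $\mathcal R'\cdot\mathcal R$ is a simulation.
\end{enumerate}
Moreover, $\approx$ is a closed convex equivalence relation.
\end{lemma}

\noindent
It follows that $\simeq$ is an equivalence relation, and the local test shows
that it is contained in~$\approx$. We say that $\mu$ \emph{matches} the state
$s$ if for each transition $s\ar\ell\eta$ there are
$\mu\wk\bar\mu\ar{(\ell)}\mu'$ with $\bar\mu\approx\mu$ and $\mu'\approx\eta$.
This depends on the class of $\mu$ only, and it holds if $\mu\approx\delta(s)$.

\begin{lemma}\label{lem-stutter}
\begin{enumerate}
\item[(a)] If $\mu\wk\mu'\approx\nu$ and $\nu\wk\nu'\approx\mu$, then
  $\mu\approx\nu$.
\item[(b)] If $\mu$ matches $s$ and $s\ar\tau\eta\approx\mu$, then
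  $\delta(s)\approx\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add $(\mu,\nu)$ and $(\nu,\mu)$ to~$\approx$. To answer~$\mu$, the
distribution $\nu$ first moves to $\nu'$ and then answers within~$\approx$, and
symmetrically.

(b) Add the pairs $(\delta(s),\rho)$ and $(\rho,\delta(s))$ for all
$\rho\approx\mu$. The former pass the local test since $\rho$ matches~$s$. For
the latter, $\delta(s)$ first moves to $\eta\approx\rho$.
\end{proof}

\noindent
As in~\cite{GGV26}, a transition $s\ar\tau\eta$ is \emph{inert} if
$\delta(s)\approx\eta$. We now come to the structure theorem.

\begin{theorem}[Simplex]\label{thm-simplex}
For every finite automaton $S$ there are a finite set $B$ and a map
$N:S\to\Distr(B)$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu\approx\nu$ iff $N\mu=N\nu$, and each set
  $S_b=\{s\mid Ns=\delta(b)\}$ is non-empty.
\item[(b)] If $\sum_tx_tv_t\in\ker N$ with all $x_t\ge0$, then every $t$ with
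  $x_t>0$ is inert. Hence a weak transition between bisimilar distributions
  uses inert transitions only.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $\approx$ to non-negative vectors by putting $c\mu\approx c\nu$ for
$\mu\approx\nu$ and $c\ge0$. By convexity this equivalence is compatible with
addition. So the differences of equivalent vectors form a linear space~$V$.

Suppose that $\mu-\nu\in V$ for distributions $\mu,\nu$, say
$\mu-\nu=\rho'-\rho$ with $\rho'\approx\rho$. Then
$\mu+\rho=\nu+\rho'\approx\nu+\rho$. By induction,
$n\mu+\rho\approx n\nu+\rho$ for all~$n$. Normalising and letting $n\to\infty$
gives $\mu\approx\nu$, as $\approx$ is closed. Thus $\mu\approx\nu$ iff
$\mu-\nu\in V$.

Next let $\sum_tx_tv_t\in V$ with all $x_t\geq0$, and let $\mu$ be uniform
on~$S$. For each $t$ and small $\varepsilon>0$, Lemma~\ref{lem-flow}a gives
\[
 \mu\ \wk\ \mu+\varepsilon x_tv_t\ \wk\ \mu+\varepsilon\textstyle\sum_{t'}x_{t'}v_{t'}\ \approx\ \mu .
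\]
By Lemma~\ref{lem-stutter}a, $x_tv_t\in V$. This will give~(b).

Let $\pi:\mathbb R^S\to\mathbb R^S/V$ be the projection, let $B$ be the vertex
set of the polytope $\pi(\Distr(S))$, and put
$S_b=\{s\mid\pi\delta(s)=b\}$. Choose $s_b\in S_b$. A distribution with image
$b$ is supported in~$S_b$. In particular, inert transitions do not leave~$S_b$.

Suppose that $\mu=\sum_bp_b\delta(s_b)$ and $\nu=\sum_bq_b\delta(s_b)$ are
bisimilar. Then $\nu\wk\sum_bp_b\nu_b\approx\nu$ with $\nu_b$ supported
in~$S_b$. This transition uses inert transitions only, so it preserves the mass
of each~$S_b$. Hence $p=q$, and the vertices are affinely independent. Let $Ns$
be the barycentric coordinates of $\pi\delta(s)$. Then $\ker N=V$.
\end{proof}

We need a local criterion for recognising such maps. Let $S$ be finite and let
$h:S\to\Distr(B)$ be any map. A transition $s\ar\tau\eta$ is \emph{$h$-inert} if
$h\eta=hs$. An \emph{$h$-sink} is a sink for these transitions. Since they
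preserve~$h$, the map $h$ is constant on each $h$-sink. For $C\subseteq S$ put
\[
 T_\ell(C)=\conv\{h\eta\mid s\in C,\ \delta(s)\ar{(\ell)}\eta\},
 \qquad S_b=\{s\mid hs=\delta(b)\}.
\]

\begin{definition}\label{def-red}
The map $h$ is a \emph{reduction} if
\begin{enumerate}
\item[(i)] $s\ar\ell\eta$ implies
  $h\eta\in\sum_{b\in\spt(hs)}(hs)(b)\,T_\ell(S_b)$, and
\item[(ii)] each $h$-sink $C$ lies in some $S_b$, and $T_\ell(C)=T_\ell(S_b)$
  for all~$\ell$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-red}
\begin{enumerate}
\item[(a)] $N$ is a reduction. It satisfies (ii) even for every non-empty set
  $C$ that is closed under inert transitions and on which $N$ is constant.
\item[(b)] If $h$ is a reduction and $h\mu=h\nu$, then $\mu\approx\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p=Ns$ and $\nu=\sum_bp_b\delta(s_b)$, so that $\nu\approx\delta(s)$. A
transition $s\ar\ell\eta$ is answered by $\nu\wk\bar\nu\ar{(\ell)}\nu'$, where
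the weak transition is inert. So $\bar\nu=\sum_bp_b\bar\nu_b$ with $\bar\nu_b$
supported in~$S_b$. Decomposing the last step gives~(i).

Now let $s\in C$. From $\nu\approx\delta(s)$ we also get an inert weak
transition $\delta(s)\wk\sum_bp_b\nu_b$ with $\nu_b$ supported in~$S_b$. It
stays in~$C$. So $C$ meets some~$S_b$, and therefore lies in it. Each transition
of a state of $S_b$ is answered from $s$ by an inert weak transition, which
stays in~$C$, and a partial step. Hence $T_\ell(S_b)\subseteq T_\ell(C)$.

(b) We apply the local test to the relation $h\mu=h\nu$. Let $p=h\nu$. Moving to
sinks by $h$-inert transitions, we get $\nu\wk\sum_bp_b\nu_b$ with $\nu_b$
supported on sinks within~$S_b$. For (L1) take $\nu_s=\sum_b(hs)(b)\,\nu_b$.

For (L2), write $h\eta=\sum_bp_bz_b$ with $z_b\in T_\ell(S_b)$, using~(i).
By~(ii), each sink $C\subseteq S_b$ carries a distribution $\rho$ with
$\rho\ar{(\ell)}\rho'$ and $h\rho'=z_b$. Every state of $C$ has a weak
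transition to~$\rho$. Combining these moves gives the required answer.
\end{proof}

We return to expressions, and first show that $\simeq$ is a congruence.

\begin{lemma}[Substitution]\label{lem-subst}
If $\mu\approx\nu$ then $\mu[G/X]\approx\nu[G/X]$. If $E\simeq F$ then
$E[G/X]\simeq F[G/X]$.
\end{lemma}

\begin{proof}
Apply the local test to the identity together with all pairs
$(\mu[G/X],\nu[G/X])$ such that $\mu\approx\nu$. Condition (L1) is preserved by
substitution. For (L2) we may assume $\mu=\delta(H)$, after decomposing~$\mu$.
An own transition of $H[G/X]$ is answered by substituting into the answer
of~$\nu$. If the transition is inherited, then $H$ exposes~$X$. So
$\nu\wk\bar\nu\approx\mu$, where all states of $\bar\nu$ expose~$X$, and
$\bar\nu[G/X]$ has the very same transition. The second claim follows, as $E$
exposes $X$ iff $F$ does.
\end{proof}

\noindent
The next lemma is proved by an up-to technique in the style of~\cite{SM92}.

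\begin{lemma}[Mutual solutions]\label{lem-mutual}
Let $A=\rec X.E$ and $A'=\rec X.E'$. If $A'\simeq E[A'/X]$ and
$A\simeq E'[A/X]$, then $A\simeq A'$.
\end{lemma}

\begin{proof}
Call $H[A/X]$ and $H[A'/X]$ \emph{partners}, in either order, if $H$ is $X$ or a
derivative of $E$ or~$E'$. Work in a finite subautomaton containing all of them.
Let $\mathcal R$ be the convex hull of the pairs of Dirac distributions of
partners, and put $\mathcal Q=\mathcal R\cdot{\approx}$. Then $\mathcal Q$ is
convex and compact. For partners $s,s'$ we claim:
\begin{equation}\label{eq-partner}
 s\ar\ell\eta\quad\text{implies}\quad\delta(s')\ar\ell\eta'\ \text{ for some $\eta'$ with }\eta\Q\eta'.
\end{equation}
By symmetry let $s=H[A/X]$. The claim is clear for own transitions. An inherited
one has target $\eta_0[A/X]$ with $E\ar\ell\eta_0$ and $\ell\ne X$. Then
$E[A'/X]\ar\ell\eta_0[A'/X]$, so $\delta(A')\ar\ell\eta'\approx\eta_0[A'/X]$,
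and $s'$ inherits this step.

Let $\mu\R\rho\approx\nu$. Decomposing $\rho$ into partners of the states
of~$\mu$, and letting $\nu$ answer, gives (L1) for~$\mathcal Q$. Applying
\eqref{eq-partner} to~$\rho$, and letting $\nu$ answer, gives (L2). So
$\mathcal Q$ is a simulation. By Lemma~\ref{lem-closed}b, so is the transitive
closure of $\mathcal Q\cup{\approx}$. This is also the transitive closure of
$\mathcal R\cup{\approx}$, hence symmetric. Thus $\mathcal Q\subseteq{\approx}$,
and \eqref{eq-partner} for $H=X$ yields $A\simeq A'$.
\end{proof}

\begin{lemma}[Congruence]\label{lem-cong}
The relations $\simeq$ on non-deterministic and $\approx$ on probabilistic
expressions form a congruence for all operators, including recursion.
\end{lemma}

\begin{proof}
For prefixing, $+$, $\partial$ and $\oplus_r$ this follows from the definitions,
convexity and ${\simeq}\subseteq{\approx}$. If $E\simeq E'$, then
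Lemma~\ref{lem-subst} supplies both premises of Lemma~\ref{lem-mutual}.
\end{proof}

\begin{lemma}[Unique solutions]\label{lem-unique}
If $X$ is guarded in $E$ and $F\simeq E[F/X]$, then $F\simeq\rec X.E$.
\end{lemma}

\begin{proof}
Let $A=\rec X.E$, with loop automaton~$\mathcal M$. The local test gives
$\hat H\approx H[A/X]$. Let $S$ be a finite subautomaton containing $F$ and
$H[F/X]$ for all derivatives $H$ of~$E$. Extend its map $N$ to a map $h$ on the
disjoint union of $S$ and $\mathcal M$ by $h\hat H=N(H[F/X])$. We show that $h$
is a reduction.

As $E$ does not expose~$X$, the transitions of $E[F/X]$ are all own. Together
with $F\simeq E[F/X]$ this gives $T_\ell(\{\hat H\})=T_\ell(\{H[F/X]\})$. So the
new states do not change the sets $T_\ell(S_b)$, and condition~(i) holds.

Let $C$ be an $h$-sink in $\mathcal M$, and put
$C'=\{H[F/X]\mid\hat H\in C\}$. By Lemma~\ref{lem-red}a, condition (ii) follows
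once $C'$ is closed under inert transitions. Own inert transitions stay in~$C'$,
because their counterparts stay in~$C$. Suppose that $s=H[F/X]$, with
$\hat H\in C$, has an inherited inert transition. Then $Ns$ is a convex
combination of points $N(\eta_j[F/X])$ with $E\ar\tau\eta_j$. Each of these is
in turn a convex combination of points $N\rho$ with $F\ar\tau\rho$, and so
$s\ar\tau\rho$. By Theorem~\ref{thm-simplex}b, all these transitions of $s$ are
inert. Hence $N(\eta_j[F/X])=Ns$, and $\hat H\ar\tau\hat\eta_j$ is an inherited
$h$-inert transition. Now Lemma~\ref{lem-trap}a gives $E\ret X$, a
contradiction.

So $h$ is a reduction, and $H[A/X]\approx\hat H\approx H[F/X]$ for all
derivatives $H$ of~$E$. Therefore $A\simeq E[A/X]\simeq E[F/X]\simeq F$.
\end{proof}

\section{Complete axiomatisation of recursive processes}\label{sec-ax}

\begin{definition}[Axiomatisation]
The theory $\AX$ consists of the axioms of Table~\ref{tab}, with the rules for
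equivalence and for congruence under all operators, including recursion. We
write $\vdash$ for provability in~$\AX$. The theory $\AX_0$ omits R1--R7.
\end{definition}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|ll|}
\hline
A1, A2 & $E+F=F+E$ \qquad $(E+F)+G=E+(F+G)$\\
A3, A4 & $E+E=E$ \qquad $E+\nil=E$\\
P1, P3 & $P\oplus_rQ=Q\oplus_{1-r}P$ \qquad $P\oplus_rP=P$\\
P2 & $P\oplus_r(Q\oplus_sR)=(P\oplus_{\bar r}Q)\oplus_{\bar s}R$,
     \ where $r=\bar r\bar s$, $(1-r)(1-s)=1-\bar s$\\
C & $\alpha.P+\alpha.Q=\alpha.P+\alpha.(P\oplus_rQ)+\alpha.Q$\\
\hline
B1 & $\partial(F+\tau.Q)=Q$, \ where $Q$ is $\partial(E_1+F)\oplus_r\partial(E_2+F)$\\
B2 & $\partial(\alpha.(P_1\oplus_rP_2)+\tau.Q)=Q$,
     \ where $Q$ is $\partial(E_1+\alpha.P_1)\oplus_r\partial(E_2+\alpha.P_2)$\\
G1 & $\partial(F+\tau.(P\oplus_r\partial(F)))=\partial(F)$, \ where $F$ is $E+\tau.P$\\
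J & if $\partial(E+\tau.P)=P$ and $\partial(F+\tau.P)=P$, then $\partial(E+F+\tau.P)=P$\\
\hline
R1 & $\rec X.E=E[\rec X.E/X]$\\
R2 & if $F=E[F/X]$ and $X$ is guarded in $E$, then $F=\rec X.E$\\
R3 & $\rec X.(X+F)=\rec X.F$\\
R4 & $\rec X.(\tau.\partial(X+E)+F)=\rec X.(\tau.\partial(E+F)+F)$\\
R5 & $\rec X.(\tau.\partial(E+G)+F)=\rec X.(\tau.\partial(E)+\tau.\partial(X+G)+F)$,
     \ if $E\ret X$\\
R6 & $\rec X.(\tau.(P\oplus_rQ)+F)=\rec X.(\tau.P+\tau.Q+F)$, \ if $P\oplus_rQ\ret X$\\
R7 & $\rec X.(\tau.\partial(\rec Y.\tau.P)+F)=\rec X.(\tau.P[\tau.\partial(X)/Y]+F)$,\\
   & \qquad if $\rec Y.\tau.P\ret X$ and $Y$ is guarded in $P$\\
\hline
\end{tabular}
\caption{Axioms for rooted branching bisimilarity of finite-state processes}
\label{tab}
\end{table}

\noindent
The first group is the standard theory of strong bisimilarity,
see~\cite{GGV26}. We use two of its consequences freely: $\den P=\den Q$ implies
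$\vdash P=Q$, and a sum absorbs $\alpha.P$ whenever $P$ is a convex combination
of the arguments of its $\alpha$-summands. The second group replaces the axioms
BP and G of~\cite{GGV26} and the proof system for their premises. In R3--R7 the
variable $X$ may occur free in all subexpressions.

Write $E\le P$ for $\vdash\partial(E+\tau.P)=P$. Axiom J then says that $E\le P$
and $F\le P$ imply $E+F\le P$.

\begin{lemma}\label{lem-laws}
The following are derivable in $\AX_0$.
\begin{enumerate}
\item[(a)] $F\le\partial(E+F)$.
\item[(b)] If $F\le Q_1$ and $F\le Q_2$, then $F\le Q_1\oplus_rQ_2$.
\item[(c)] If $\alpha.P_1\le Q_1$ and $\alpha.P_2\le Q_2$, then
  $\alpha.(P_1\oplus_rP_2)\le Q_1\oplus_rQ_2$.
\item[(d)] $\nil\le P$, $\ \partial(\tau.P)=P$, and $\tau.P\le P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is B1 with $E_1=E_2$. For (b) and (c), rewrite $Q_i$ by the premises
and apply B1 or~B2 with $E_i=\tau.Q_i$. Now $\nil\le P$ follows from (a) and (b)
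by induction on~$P$. The rest of (d) follows by A1, A3 and~A4.
\end{proof}

\begin{example}
By Lemma~\ref{lem-laws}d and P3, $\mathbf{L_2}$ satisfies the equation
defining~$\mathbf{L_1}$. So R2 proves $\mathbf{L_1}=\mathbf{L_2}$. For an
unguarded example, let $P,Q$ be closed and
$D=\rec Y.\tau.\partial(b.Q+\tau.(\partial(Y)\oplus_r\partial(X)))$. Then
\begin{align*}
\vdash\rec X.(\tau.\partial(D)+a.P)
 &=\rec X.(\tau.\partial(b.Q+\tau.\partial(X))+a.P) &&\text{R7, Lemma~\ref{lem-laws}d, P3}\\
 &=\rec X.(\tau.\partial(X)+\tau.\partial(X+b.Q)+a.P) &&\text{R5, Lemma~\ref{lem-laws}d}\\
 &=\rec X.(\tau.\partial(X+b.Q)+a.P) &&\text{R5}\\
 &=\tau.\partial(b.Q+a.P)+a.P &&\text{R4, R1.}
\end{align*}
\end{example}

\noindent
Soundness of the loop axioms depends on the following lemma. In it, and in the
proof after it, $H^A$ abbreviates $H[A/X]$.

\begin{lemma}\label{lem-loop}
Let $A=\rec X.E_0$, where $E_0$ has a summand $\tau.P$ with $P\ret X$.
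\begin{enumerate}
\item[(a)] Every state in the support of $\den{P^A}$ is bisimilar to~$A$.
\item[(b)] If $E\ret X$ and $\delta(A)$ matches $E^A$, then $E^A\approx A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\den{P^A}$. If $\rho\ret X$, then $\rho^A\wk\nu$, where each state of
$\nu$ has all transitions of~$A$. In particular $\nu\ar\tau\mu$, so
$\rho^A\wk\mu$.

(a) For $\rho=\den P$ we get $\mu\wk\nu\wk\mu$, so $\mu\approx\nu$. Since $\nu$
matches~$A$, Lemma~\ref{lem-stutter}b gives $\delta(A)\approx\mu$. Each
$s\in\spt(\mu)$ satisfies $\delta(s)\wk\mu$. Moreover,
\[
 \mu(s)\,(\delta(s)-\mu)=\textstyle\sum_{s'\ne s}\mu(s')\,(\mu-\delta(s')),
\]
so $\mu\wk\delta(s)$ by Lemma~\ref{lem-flow}a. Hence $\delta(s)\approx\mu$.

(b) By Lemma~\ref{lem-guard}a there is a transition $E^A\ar\tau\eta$ with
$\eta\wk\mu$; if $E$ exposes~$X$, take $\eta=\mu$. As $\delta(A)$ matches~$E^A$,
we have $\delta(A)\wk\eta'\approx\eta$. Lemma~\ref{lem-stutter}a gives
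$\eta\approx\delta(A)$, and Lemma~\ref{lem-stutter}b gives $E^A\approx A$.
\end{proof}

\begin{lemma}[Soundness]\label{lem-sound}
If $\vdash E=F$ then $E\simeq F$, and if $\vdash P=Q$ then $P\approx Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-cong} it suffices to check the axioms. The first group and R1
are immediate, and R2 is Lemma~\ref{lem-unique}. By Lemma~\ref{lem-stutter}b,
$\partial(E+\tau.P)\approx P$ iff $\den P$ matches~$E$. This gives B1, B2
and~J. In G1 the extra transition on the left is a partial step of~$\delta(F)$,
so the two sides pass the local test.

For R3--R7 we use Lemma~\ref{lem-mutual}. Letting $A$ be either side of the
axiom, we must show that the two bodies become rooted bisimilar when $A$ is
substituted for~$X$.

\emph{R3.} For either side, $A+F^A$ and $F^A$ have the same transitions.

\emph{R4.} We need $A+E^A\approx E^A+F^A$. The former has the transitions of the
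latter and one more $\tau$-transition. If $A$ is the left-hand side, this is a
self-loop, and the local test applies. If $A$ is the right-hand side, it leads
to $E^A+F^A$, and Lemma~\ref{lem-stutter}b applies.

For R5--R7 it suffices to show that the arguments of all displayed outermost
$\tau$-prefixes become bisimilar to~$\partial(A)$. For the prefixes in the body
of $A$ itself this is Lemma~\ref{lem-loop}a; for the right-hand side of R7 we
use Lemma~\ref{lem-guard}c here. It remains to treat the other body.

\emph{R5.} If $A$ is the left-hand side, then $E^A+G^A\approx A$. So $\delta(A)$
matches $E^A$ and $A+G^A$, and Lemma~\ref{lem-loop}b applies to both. If $A$ is
the right-hand side, then $E^A\approx A\approx A+G^A$. So $\delta(A)$ matches
$E^A+G^A$, and Lemma~\ref{lem-loop}b applies again.

\emph{R6.} For either side, all states of $\den{P^A}$ and $\den{Q^A}$ are
bisimilar to~$A$, by Lemma~\ref{lem-loop}a.

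\emph{R7.} Let $D=\rec Y.\tau.P^A$, with $Y$ not free in~$A$. If $A$ is the
left-hand side, then $D\approx A$. Since $D\simeq\tau.P^A[D/Y]$, we get
$P^A[D/Y]\approx\partial(A)$ and $D\simeq\tau.\partial(A)$. By congruence,
$P^A[\tau.\partial(A)/Y]\approx\partial(A)$. If $A$ is the right-hand side, then
$P^A[\tau.\partial(A)/Y]\approx\partial(A)$. So $\tau.\partial(A)$ solves the
equation $Y=\tau.P^A$, in which $Y$ is guarded by Lemma~\ref{lem-guard}b.
Lemma~\ref{lem-unique} gives $D\simeq\tau.\partial(A)$, and so $D\approx A$.
\end{proof}

We turn to completeness. A \emph{solution} of a system $X_i=H_i$
$(1\le i\le n)$ is a family $\vec E$, with no $X_j$ free in it, such that
$\vdash E_i=H_i[\vec E/\vec X]$ for all~$i$. The system is \emph{guarded} if
there is no non-empty set $U\subseteq\{X_1,\dots,X_n\}$ with $H_i\ret U$ for all
$X_i\in U$.

\begin{lemma}\label{lem-system}
Every system has a solution. Any two solutions of a guarded system are provably
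equal.
\end{lemma}

\begin{proof}
We follow Milner's induction on~$n$. Put $D=\rec X_n.H_n$, and consider the
system $X_i=H_i[D/X_n]$ $(i<n)$. By R1, a solution $\vec D$ of it extends to a
solution of the given system, with last component $D[\vec D/\vec X]$.

Let the given system be guarded. Suppose that $H_i[D/X_n]\ret U$ for all $X_i$
in a non-empty set $U\subseteq\{X_1,\dots,X_{n-1}\}$. We apply
Lemma~\ref{lem-guard}b,c. If not $D\ret U$, then $U$ violates guardedness of the
given system. If $D\ret U$, then $U\cup\{X_n\}$ does. So the smaller system is
guarded.

Now let $\vec E$ be any solution. The variable $X_n$ is guarded in~$H_n$. By
Lemma~\ref{lem-guard}b it stays so when $E_1,\dots,E_{n-1}$ are substituted.
Thus R2 proves $E_n=D[\vec E/\vec X]$, and $E_1,\dots,E_{n-1}$ solve the smaller
system. The induction hypothesis finishes the proof.
\end{proof}

\noindent
For a finite automaton $S$ and a family $(E_s)_{s\in S}$, put
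\[
 \Sigma_s(\vec E)=\sum_{s\ar\alpha\eta}\alpha.\bigoplus_{s'}\eta(s')\,\partial(E_{s'})
 \;+\sum_{s\ar X\eta}X ,
\]
where $\bigoplus$ is iterated probabilistic choice. The family \emph{solves} $S$
if it solves the system $Y_s=\Sigma_s(\vec Y)$, with fresh variables~$Y_s$. By
Lemma~\ref{lem-guard}a, this system is guarded iff $S$ has no trap.

Call an expression \emph{plain} if it is guarded, and each recursion in it has
the form $\rec Y.\tau.P$ and stands directly under~$\partial$.

\begin{lemma}\label{lem-plain}
\begin{enumerate}
\item[(a)] A finite subautomaton of expressions is solved by its own states.
\item[(b)] Every guarded expression $E$ is provably equal to a plain one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by structural induction that $E$ is provably equal to the sum
$\Sigma_E$ of its transitions. The only non-trivial case is $A=\rec X.E$. Let
$\Sigma'$ be $\Sigma_E$ without the summand~$X$. By R3,
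$\vdash A=\rec X.\Sigma'$. By R1 and congruence,
$\vdash A=\Sigma'[A/X]=\Sigma_A$.

(b) The automaton $S$ of derivatives of $E$ has no trap, by
Lemma~\ref{lem-trap}b. So the system $Y_s=\tau.\partial(\Sigma_s(\vec Y))$ is
guarded. By (a) and Lemma~\ref{lem-laws}d, the expressions $\tau.\partial(s)$
solve it. Let $\vec D$ be the solution constructed in Lemma~\ref{lem-system}.
Then $\vdash\partial(D_s)=\partial(s)$, and so $\vdash E=\Sigma_E(\vec D)$.

Throughout the construction, right-hand sides have the form $\tau.P$, and the
variables $Y_s$ occur directly under~$\partial$ only. Every system along the way
is guarded, so every recursion that is formed is guarded. It stays so under
substitution, by Lemma~\ref{lem-guard}d. Hence $\Sigma_E(\vec D)$ is plain.
\end{proof}

\begin{lemma}[Removing unguarded recursion]\label{lem-elim}
Every expression is provably equal to a guarded one.
\end{lemma}

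\begin{proof}
By structural induction and Lemma~\ref{lem-plain}b, it suffices to treat
$\rec X.E$ with $E$ plain. Write $H\equiv H'$ if
$\vdash\rec X.(H+F)=\rec X.(H'+F)$ for all~$F$. This is an equivalence
compatible with~$+$. Call $\tau.\partial(X+G)$ \emph{flat} if $G$ is plain and
$X$ is guarded in~$G$. By R5,
\[
 \tau.\partial(X+G_1)+\tau.\partial(X+G_2)\equiv\tau.\partial(X+G_1+G_2).
\]
So a non-empty sum of flat expressions is equivalent to a flat expression.

We claim that $\tau.P$ is equivalent to a flat expression whenever $P$ is plain
and $P\ret X$. We use induction on the number of recursions in~$P$, and then on
its size.
\begin{itemize}
\item If $P=P_1\oplus_rP_2$, then $\tau.P\equiv\tau.P_1+\tau.P_2$ by R6, and the
  induction hypothesis applies to both summands.
\item If $P=\partial(\rec Y.\tau.Q)$, then
  $\tau.P\equiv\tau.Q[\tau.\partial(X)/Y]$ by R7. The new argument is plain and
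  has fewer recursions. By Lemma~\ref{lem-guard}c the induction hypothesis
  applies to it.
\item Otherwise $P=\partial(H)$, where $H$ is a sum of variables and prefixes.
  Let $H_1,\dots,H_k$ be the summands with $H_i\ret X$, and let $G$ be the sum
  of the others. Then $k\ge1$, and $k$ applications of R5 give
  $\tau.P\equiv\sum_i\tau.\partial(H_i)+\tau.\partial(X+G)$. If $H_i=X$, then
  $\tau.\partial(H_i)$ is flat up to A4. Otherwise $H_i=\tau.P_i$ with
  $P_i\ret X$. Then $\vdash\tau.\partial(H_i)=\tau.P_i$, and the induction
  hypothesis applies.
\end{itemize}

Now $E$ is itself a sum of variables and prefixes. Remove its summands $X$
by~R3. If $X$ is then guarded, we are done. Otherwise the claim gives
$\vdash\rec X.E=\rec X.(\tau.\partial(X+G)+F)$, with $G$ and $F$ plain and $X$
guarded in both. By R4 this equals the guarded expression
$\rec X.(\tau.\partial(G+F)+F)$.
\end{proof}

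Let $S$ be a finite automaton, with $N$ and $B$ as in
Theorem~\ref{thm-simplex}. Its \emph{quotient} has state set~$B$. It has a
transition $b\ar\ell z$ for each vertex $z$ of the polytope $T_\ell(S_b)$,
except for $z=\delta(b)$ when $\ell=\tau$. Thus $T_\ell(S_b)$ is the set of
targets of partial $\ell$-steps of~$\delta(b)$. Condition (i) of
Definition~\ref{def-red} now says that $s\ar\ell\eta$ implies
$Ns\ar{(\ell)}N\eta$ in the quotient.

Fix a solution $(D_b)_{b\in B}$ of the quotient. For $z\in\Distr(B)$ and
$s\in S$, put
\[
 \langle z\rangle=\bigoplus_bz(b)\,\partial(D_b),\qquad
 G_s=\sum_{s\ar\alpha\eta}\alpha.\langle N\eta\rangle+\sum_{s\ar X\eta}X .
\]
The following is the main lemma for completeness.

\begin{lemma}\label{lem-main}
For all $s\in S$ we have $\vdash\partial(G_s)=\langle Ns\rangle$. Consequently,
$(G_s)_{s\in S}$ solves~$S$.
\end{lemma}

\begin{proof}
\emph{Case I}: $s$ has an inert transition. Then $\tau.\langle Ns\rangle$ is a
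summand of~$G_s$, so we have to show $G_s\le\langle Ns\rangle$. By J it suffices
to do so for each summand.

Let $s\ar\alpha\eta$. The pair $(Ns,N\eta)$ is a convex combination of pairs
$(\delta(b),z)$ for which either $b\ar\alpha z$, or $\alpha=\tau$ and
$z=\delta(b)$. Each of these satisfies
$\alpha.\langle z\rangle\le\partial(D_b)$, by Lemma~\ref{lem-laws}a or~d.
Lemma~\ref{lem-laws}c then gives
$\alpha.\langle N\eta\rangle\le\langle Ns\rangle$. If $s$ has an $X$-transition,
then so has every $b\in\spt(Ns)$, and Lemma~\ref{lem-laws}a,b gives
$X\le\langle Ns\rangle$.

\emph{Case II}: $s$ has no inert transition. Then $\{s\}$ is a sink. So
$s\in S_b$ for some~$b$, and $T_\ell(\{s\})=T_\ell(S_b)$ for all~$\ell$. Every
transition of $b$ is therefore the image of a transition of~$s$, whence
$\vdash G_s=D_b+G_s$.

All summands of $G_s$ other than $\tau$-summands are absorbed by~$D_b$. A
$\tau$-summand has the form $\tau.\langle rz+(1-r)\delta(b)\rangle$, with
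$0<r\le1$ and $z$ a convex combination of $\tau$-targets of~$b$. It too is
absorbed if $r=1$. Thus
\[
 \vdash G_s=D_b+\textstyle\sum_j\tau.(P_j\oplus_{r_j}\partial(D_b)),
 \qquad\text{where }\vdash D_b=D_b+\tau.P_j\text{ for all $j$}.
\]
Add these summands to $D_b$ one at a time. If the sum $F$ obtained so far
satisfies $\vdash\partial(F)=\partial(D_b)$, then G1 gives
\[
 \vdash\partial\bigl(F+\tau.(P_j\oplus_{r_j}\partial(D_b))\bigr)
 =\partial\bigl(F+\tau.(P_j\oplus_{r_j}\partial(F))\bigr)=\partial(F).
\]
Hence $\vdash\partial(G_s)=\partial(D_b)=\langle Ns\rangle$.

Finally, the first claim gives
$\vdash\langle N\eta\rangle=\bigoplus_{s'}\eta(s')\,\partial(G_{s'})$ for
all~$\eta$. So $\vdash G_s=\Sigma_s(\vec G)$.
\end{proof}

\begin{theorem}[$\AX$ is sound and complete]\label{thm-main}
For all expressions, $E\simeq F$ iff $\vdash E=F$, and $P\approx Q$ iff
$\vdash P=Q$. On the recursion-free language, $\AX_0$ is sound and complete.
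\end{theorem}

\begin{proof}
Soundness is Lemma~\ref{lem-sound}. For completeness we may assume, by
Lemmas~\ref{lem-elim} and~\ref{lem-sound}, that both expressions are guarded.
The automaton $S$ of their derivatives then has no trap. It is solved by its own
states and by~$(G_s)$. Lemma~\ref{lem-system} gives $\vdash s=G_s$, and so
$\vdash\partial(s)=\langle Ns\rangle$, for all $s\in S$.

If $P\approx Q$, then
$\vdash P=\langle N\den P\rangle=\langle N\den Q\rangle=Q$. If $E\simeq F$, then
for each $\ell$ the images under $N$ of the $\ell$-targets of $E$ and of $F$ have
the same convex hull. So $\vdash E=G_E=G_E+G_F=G_F=F$.

For recursion-free expressions, $S$ is acyclic. We show that its quotient is
acyclic too. Let $d(b)$ be the least height of a state in~$S_b$. A state $s$
attaining it has no inert transition. So, as in Case~II, each transition of $b$
has a target $N\eta$ with $s\ar\ell\eta$. If $b'\in\spt(N\eta)$, then a state of
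$S_{b'}$ is reachable from~$\eta$, by the first clause of a simulation. Hence
$d(b')<d(b)$. Acyclic automata have recursion-free solutions, unique up to
provable equality, by induction on height. The argument above therefore goes
through in~$\AX_0$.
\end{proof}

\section{Equations of bounded size do not suffice}\label{sec-nonfinite}

Apart from J, the theory $\AX_0$ consists of finitely many equations with
parameters for actions and probabilities. We show that no theory of that kind is
complete. As usual for such results~\cite{Mol90}, the proof exhibits an
invariant of derivations.

In this section terms are recursion-free, and there are infinitely many actions.
Equations may contain variables of both sorts. They are \emph{valid} if all
their closed instances hold for $\simeq$ or~$\approx$, according to their sort.
Fix distinct visible actions $a$, $b_i$, $c_i$ $(1\le i\le n)$, and put
\[
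 P_i=\partial(b_i.\partial(\nil)),\quad Q_i=\partial(c_i.\partial(\nil)),\quad
 E_0=\textstyle\sum_ia.P_i,\quad E_1=\sum_ia.Q_i,\quad
 R=\partial(E_0)\oplus_{1/2}\partial(E_1).
\]
By B2 and J, the following closed equation is valid:
\begin{equation}\label{eq-n}
 \partial\bigl(\textstyle\sum_ia.(P_i\oplus_{1/2}Q_i)+\tau.R\bigr)=R .
\end{equation}

\begin{theorem}\label{thm-nonfinite}
Equation~\eqref{eq-n} cannot be derived from valid equations that each contain
fewer than $n$ prefix operators.
\end{theorem}

\begin{proof}
We apply $N$ in a finite subautomaton containing all expressions at hand. The
states $E_0$, $E_1$, $b_i.\partial(\nil)$ and $c_i.\partial(\nil)$ have no
$\tau$-transitions and are pairwise inequivalent. By Lemma~\ref{lem-red}a they
are sent to distinct vertices $e_0,e_1,p_i,q_i$ of the simplex. By the same
lemma, if $NH=\lambda e_0+(1-\lambda)e_1$ and $\delta(H)\ar a\mu$, then
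\begin{equation}\label{eq-face}
 N\mu\in\lambda\,\conv\{p_1,\dots,p_n\}+(1-\lambda)\,\conv\{q_1,\dots,q_n\}.
\end{equation}
The point $m_i=\frac12p_i+\frac12q_i$ lies in this polytope only if
$\lambda=\frac12$, and then it is a vertex.

Call a closed $H$ \emph{full} if $\partial(H)\approx R$ and, for each~$i$, there
is a step $\delta(H)\ar a\mu$ with $N\mu=m_i$. Call a closed term \emph{marked}
if it has a subterm $\partial(H)$ with $H$ full. The left-hand side
of~\eqref{eq-n} is marked, and the right-hand side is not. Fullness is invariant
under~$\simeq$. So the rules of equational logic preserve the property that both
sides of a closed equation are marked or neither is. It remains to verify this
property for closed instances of the axioms.

The valid equation $\partial(\tau.y)=y$ has the property, because $\tau.P$ is
never full. Add it to the axioms. In all other axioms we may then replace each
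probabilistic variable $y$ by $\partial(X_y)$, as the old instances remain
derivable. So let $l=r$ be valid, with fewer than $n$ prefixes and with
non-deterministic variables only. Substituting a different fresh action prefix
for each variable shows that $l\approx r$, respectively $l\simeq r$, as open
expressions.

Let $\partial(H)$ be a subterm of~$l$. Following the path to $H$ in the
bisimulation gives a distribution $\nu\approx\delta(H)$ such that $\partial(H')$
is a subterm of $r$ for all $H'\in\spt(\nu)$. Moving on by inert transitions, we
may assume that no such $H'$ has an inert transition. By
Theorem~\ref{thm-simplex}b,
\begin{equation}\label{eq-direct}
 H\ar\ell\eta\ \text{ with }\ell\ne\tau\quad\text{implies}\quad
 \nu\ar\ell\nu'\approx\eta\ \text{ for some $\nu'$.}
\end{equation}
In particular, all states of $\nu$ expose the variables that $H$ exposes.
Together with the root condition, this shows that every variable of $l$ occurs
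in~$r$.

Let $\sigma$ be a closed substitution with $l\sigma$ marked. If the witnessing
subterm lies inside some $\sigma(X)$, then $r\sigma$ is marked too. Otherwise
$H\sigma$ is full for some subterm $\partial(H)$ of~$l$. Take $\nu$ as above.
Each~$m_i$, being a vertex in~\eqref{eq-face}, is the image of the target of a
single $a$-transition of~$H\sigma$. Since $H$ has fewer than $n$ prefixes, one
of these transitions stems from $\sigma(X)$ for a variable $X$ exposed by~$H$.

Let $H'\in\spt(\nu)$. Lemma~\ref{lem-subst} gives
$\nu\sigma\approx\delta(H\sigma)\approx\den R$. So
$N(H'\sigma)=\lambda e_0+(1-\lambda)e_1$ for some~$\lambda$. As $H'$
exposes~$X$, the state $H'\sigma$ has an $a$-transition with image some~$m_i$.
This forces $\lambda=\frac12$.

By \eqref{eq-direct} and Lemma~\ref{lem-subst}, for \emph{every} $i$ there is a
step $\nu\sigma\ar a\mu$ with $N\mu=m_i$. Decompose it over the states
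$H'\sigma$. As $m_i$ is a vertex, every component has image~$m_i$. So each
$H'\sigma$ is full, and $r\sigma$ is marked. The converse follows by symmetry.
\end{proof}

\section{Deciding branching bisimilarity}\label{sec-poly}

\begin{theorem}\label{thm-poly}
Given a finite automaton $S$ with rational probabilities, the map $N$ and the
quotient can be computed in polynomial time. Hence $\approx$ and $\simeq$ are
decidable in polynomial time.
\end{theorem}

\begin{proof}
Let $V=\ker N$, and let $L$ consist of all vectors $v_t$ and
$\delta(s)-\delta(s')$. Bisimilar distributions move by inert transitions to
distributions on $\bigcup_bS_b$ that agree on the mass of each~$S_b$. So $V$ is
spanned by $L\cap V$.

We maintain a space $K\supseteq V$, spanned by a subset of~$L$, such that
\begin{equation}\label{eq-pointed}
 \textstyle\sum_tx_tv_t\in K\text{ with all }x_t\ge0
 \quad\text{implies}\quad v_t\in K\text{ whenever }x_t>0 .
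\end{equation}
Initially $K$ is the span of~$L$. Put $I=\{t\mid v_t\in K\}$.
By~\eqref{eq-pointed}, $\mu\wk\nu$ and $\nu-\mu\in K$ imply $\mu\wk_I\nu$.

For $g:S\to\mathbb Q$ put $g^*(\mu)=\max\{g(\nu)\mid\mu\wk_I\nu\}$. By
Lemma~\ref{lem-flow}, $g^*$ extends to a linear functional, can be computed by
linear programming, and satisfies $g^*(v_t)\le0$ for $t\in I$. Call $g$
\emph{safe} if $\nu\approx\delta(s)$ implies $g^*(\nu)\ge g(s)$.

For safe $g$, the functional $g^*$ vanishes on~$V$. Indeed, let $\mu\approx\nu$
and $\mu\wk_I\mu'$. Then $\nu\wk\nu'=\sum_s\mu'(s)\nu_s$ with
$\nu_s\approx\delta(s)$. Here $\nu'-\nu\in K$, so
$g^*(\nu)\ge g^*(\nu')\ge g(\mu')$. Thus $g^*(\nu)\ge g^*(\mu)$, and
symmetrically.

If $g$ is safe and $g^*$ does not vanish on~$K$, we \emph{refine} $K$ to the
span of $L\cap K\cap\ker g^*$. This space still contains~$V$ and has smaller
dimension. It satisfies~\eqref{eq-pointed} because $g^*(v_t)\le0$ on~$I$. Each
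round either finds such a $g$ or stops, as follows.

\emph{Step 1.} Let $\pi$ be the projection modulo~$K$. Let $B$ now be the vertex
set of $\pi(\Distr(S))$, and $S_b=\{s\mid\pi\delta(s)=b\}$. The indicator
function $g_b$ of $S_b$ is safe, since distributions with image $b$ are
supported in~$S_b$. If some $g_b^*$ does not vanish on~$K$, refine.

Otherwise each $g_b^*$ factors through~$\pi$. It is $1$ at $b$ and $0$ at the
other vertices, because transitions in $I$ leave no set~$S_{b'}$. So the
polytope is a simplex, and $hs=(g_b^*(\delta(s)))_{b\in B}$ gives its barycentric
coordinates. Thus $\ker h=K$, and $I$ is the set of $h$-inert transitions. On
each $h$-sink some $g_b^*$ is positive. So the sink meets~$S_b$, and hence lies
in it.

\emph{Step 2.} Test the conditions of Definition~\ref{def-red} by linear
programming. If they hold, then $K=V$ by Lemma~\ref{lem-red}b, and we stop with
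$N=h$.

Otherwise we refine. For a label $\ell$ and a linear functional $u$
on~$\mathbb R^B$, put
\[
 g(s)=\max\bigl(\{0\}\cup u(T_\ell(\{s\}))\bigr).
\]
This function is safe. For if $\nu\approx\delta(s)\ar{(\ell)}\eta$, then
$\nu\wk_I\bar\nu\ar{(\ell)}\nu'$ with $h\nu'=h\eta$, and so
$g(\bar\nu)\ge u(h\eta)$. It remains to choose~$u$.
\begin{itemize}
\item Let (ii) fail for a sink $C\subseteq S_b$. Then $h\eta\notin T_\ell(C)$
  for some transition $s\ar\ell\eta$ with $s\in S_b$. Choose $u$ positive at
  $h\eta$ and non-positive on~$T_\ell(C)$. Then $g^*$ is positive at $s$ and
  zero on~$C$, although $\delta(s)-\delta(s')\in K$ for $s'\in C$.
\item Let (i) fail for $s\ar\ell\eta$. Put $p=hs$ and
  $\nu=\sum_bp_b\delta(s_b)$ with $s_b\in S_b$, so that $\delta(s)-\nu\in K$. If
  $T_\ell(S_b)$ is empty for some $b\in\spt(p)$, let $u$ be $1$ on the simplex.
  Then $g^*(\delta(s))=1>g^*(\nu)$. Otherwise choose $u$ positive on the simplex
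  and larger at $h\eta$ than anywhere on $Z=\sum_bp_bT_\ell(S_b)$. Then
  $g^*(\delta(s))\ge u(h\eta)>\max u(Z)\ge g^*(\nu)$.
\end{itemize}
In each case a rational $u$ of polynomial size is found by linear programming.

There are at most $|S|$ rounds. Only a subset of $L$ is passed from one round to
the next, so the sizes of numbers do not accumulate, and each round takes
polynomial time. Given~$N$, finding the vertices of the sets $T_\ell(S_b)$ and
testing the root condition are again linear programs.
\end{proof}

\section{Concluding remarks}\label{sec-concl}

We extended the completeness theorem of~\cite{GGV26} to all finite-state
processes, showed that its recursion-free part admits no equational basis of
bounded size, and gave a polynomial-time minimisation algorithm. All three
results rest on the simplex of Theorem~\ref{thm-simplex}.

For processes with $\tau$-cycles we used infinitary weak transitions, and we do
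not axiomatise the finitary variant there. It behaves quite differently. Let
$P=\partial(a.\partial(\nil))$ and $A=\rec X.\tau.(\partial(X)\oplus_{1/2}P)$.
In the finitary variant, $\partial(A)\oplus_{1/2}\partial(A)$ is bisimilar to
$\partial(A)\oplus_{1/2}P$, but $\partial(A)$ is not bisimilar to~$P$. So the
cancellation law fails, and with it Theorem~\ref{thm-simplex}. We have not
treated divergence-preserving variants or parallel composition, and
Theorem~\ref{thm-nonfinite} is proved for infinite sets of actions only.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-flow}]
(a) A partial step adds a non-negative combination of the~$v_t$, and a finitely
generated cone is closed. This gives one direction.

Conversely, let $\nu=\mu+\sum_tx_tv_t$, where $t$ leads from $s_t$ to~$\eta_t$.
Put $y(s)=\nu(s)+\sum_{s_t=s}x_t$. Define a matrix $M$ and a diagonal matrix $D$
by
\[
 M(s,\cdot)=\textstyle\sum_{s_t=s}x_t\eta_t/y(s),\qquad D(s,s)=\nu(s)/y(s).
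\]
If $y(s)=0$, put $M(s,\cdot)=0$ and $D(s,s)=1$ instead. Then $y=\mu+yM$. So
$\sum_k\mu M^k\le y$, and $\mu M^k\to0$. The distributions
$\nu_n=\sum_{k<n}\mu M^kD+\mu M^n$ satisfy $\nu_0=\mu$ and
$\nu_n\ar{(\tau)}\nu_{n+1}$. Their limit is a distribution bounded by $yD=\nu$,
so it equals~$\nu$. Without $\tau$-cycles $M$ is nilpotent, and the limit is
attained.

(b) The relations $\ar\ell$ and $\ar{(\ell)}$ are convex hulls of finitely many
pairs, and they decompose by definition. By (a), $\wk_I$ is convex, closed and
transitive. Finite sequences of partial steps decompose by induction, and their
limits by compactness.

(c) Given a ranked set, follow the witnessing transitions until $Z$ is hit. This
finite Markov chain can reach $Z$ from each of its states, so it does so with
probability one.

Conversely, take $M$ as in (a) for $\mu=\delta(s)$. Let $W$ consist of the
states in the support of some $\mu M^k$. As $\mu M^k\to0$, each of them has a
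path in the graph of $M$ to a state of $\spt(\nu)\subseteq Z$. Rank the states
by their distance to~$Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-local}]
We first extend (L1) and (L2) to~$\mathcal R$. Let
$(\mu,\nu)=\sum_ip_i(\mu_i,\nu_i)$ with $(\mu_i,\nu_i)\in\mathcal R_0$. For (L1)
take $\nu_s=\sum_i(p_i\mu_i(s)/\mu(s))\,\nu_{i,s}$. For (L2), note that if $\mu$
is a Dirac distribution then all $\mu_i$ equal it, so the answers can be
combined.

Now let $\mu\R\nu$, and put $\bar\nu=\sum_s\mu(s)\nu_s$ as in (L1). Then
$\mu\R\bar\nu$ by convexity. Any decomposition $\mu=\sum_jq_j\mu_j'$ is answered
by the distributions $\sum_s\mu_j'(s)\nu_s$. A partial step
$\mu\ar{(\ell)}\mu'$ is a convex combination of transitions $s\ar\ell\eta$ and,
if $\ell=\tau$, of idle steps. Answer each from $\nu_s$, by (L2) or by idling,
and combine the answers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-closed}]
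(a) By Lemma~\ref{lem-local}, the claim holds for one partial step, and hence
for finitely many. It passes to limits by compactness, since $\mathcal R$ and
$\wk$ are closed.

(b) Let $\mu\mathrel{\mathcal R'}\rho\R\nu$. A decomposition or step of $\mu$ is
answered by $\rho\wk\bar\rho$, followed by a decomposition or partial step
of~$\bar\rho$. By (a), $\nu\wk\nu_1$ with $\bar\rho\R\nu_1$. Then $\nu_1$
answers that decomposition or partial step.

For the last claim, we show that the closure of a convex simulation $\mathcal Q$
passes the local test. Let $\mu_n\Q\nu_n$, with $(\mu_n,\nu_n)$ converging
to~$(\mu,\nu)$. We have $\nu_n\wk\sum_s\mu_n(s)\nu_{n,s}$ with
$\delta(s)\Q\nu_{n,s}$, and $\spt(\mu)\subseteq\spt(\mu_n)$ for large~$n$. Along
a subsequence, $\nu_{n,s}$ converges to some $\nu_s$ for each $s\in\spt(\mu)$.
This gives (L1), as $\wk$ is closed.

If $\mu=\delta(s)$ and $s\ar\ell\eta$, take answers
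$\nu_{n,s}\wk\bar\nu_n\ar{(\ell)}\nu'_n$. Along a further subsequence they
converge, and we obtain $\nu\wk\nu_s\wk\bar\nu\ar{(\ell)}\nu'$. This gives (L2).

By Lemma~\ref{lem-local} the convex hull of $\approx$ is a simulation. So the
closure of this hull is a symmetric simulation, and it must equal~$\approx$.
Finally, the identity is a symmetric simulation, and by (b) so is
${\approx}\cdot{\approx}$. Hence $\approx$ is reflexive and transitive.
\end{proof}

\end{document}
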